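\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Op}{\operatorname{Op}_\hbar}

\newtheorem{teor}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Renormalization by a contraction argument]{Renormalization of semiclassical KAM systems by a contraction argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof of Arnaiz's renormalization theorem for perturbations of a Diophantine transport operator on the torus is presented. The unitary conjugation is sought as a product of exponentials ordered by frequency. In these coordinates the conjugacy equation loses no derivatives, and one application of the Banach fixed point theorem produces the counterterm. The semiclassical measures and quantum limits are then obtained from a commutator estimate.
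\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $\T^d=\R^d/2\pi\Z^d$ with $d\geq2$, and consider on $L^2(\T^d)$ the transport operator
$$
\widehat L_{\omega,\hbar}:=\omega\cdot\hbar D_x,\qquad D_x=-i\partial_x,\quad \hbar\in(0,1].
$$
Throughout, $\omega\in\R^d$ is Diophantine: for some $\varsigma>0$ and $\gamma>d$,
\begin{equation}\label{e:dio}
|\omega\cdot k|\geq\varsigma\,|k|^{1-\gamma},\qquad k\in\Z^d\setminus\{0\}.
\end{equation}
The functions $e_j(x)=(2\pi)^{-d/2}e^{ij\cdot x}$, $j\in\Z^d$, form an orthonormal basis of eigenfunctions. The eigenvalues $\hbar\,\omega\cdot j$ are simple but dense in $\R$, so perturbation theory meets small divisors. Given a real symbol $V(x,\xi)$ and a scale $\varepsilon_\hbar>0$, the \emph{renormalization problem} is to find a \emph{counterterm} $R_\hbar(\xi)$, independent of $x$, for which
$$
\widehat Q_\hbar:=\widehat L_{\omega,\hbar}+\varepsilon_\hbar\Op(V-R_\hbar)
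$$
is unitarily equivalent to $\widehat L_{\omega,\hbar}$. Here $\Op$ is the Weyl quantization, recalled in Appendix~\ref{s:appendix}.

One then wants to know how the eigenfunctions are distributed. Take normalized eigenfunctions $\Psi_\hbar$ of $\widehat Q_\hbar$ whose eigenvalues tend to $1$ along a sequence $\hbar\to0$. A Radon measure $\mu$ on $T^*\T^d$ is their \emph{semiclassical measure} if
$$
\langle\Psi_\hbar,\Op(a)\Psi_\hbar\rangle\longrightarrow\int a\,d\mu,\qquad a\in\mathcal C_c^\infty(T^*\T^d),
$$
and a weak-$\star$ limit of $|\Psi_\hbar|^2dx$ is a \emph{quantum limit}. We write $\mathcal M(\widehat Q_\hbar)$ and $\mathcal N(\widehat Q_\hbar)$, respectively, for the sets of all measures arising in these two ways.

For classical Hamiltonians, the existence of counterterms is a theorem of Eliasson \cite{Eli89}, which settled a conjecture of Gallavotti \cite{Gal82}. At fixed $\hbar$, the problem written in the basis $(e_j)$ is an inverse spectral problem for a lattice operator. Such problems were solved through KAM iterations by Craig \cite{Cra83} and by P\"oschel \cite{Pos83}, and, for matrices with power-law decay, through a Nash--Moser scheme by Shi \cite{Shi22}. The semiclassical theorem considered here is due to Arnaiz \cite{Ar20}, who used a KAM iteration to treat $\varepsilon_\hbar\leq\hbar$ and determined $\mathcal M$ and $\mathcal N$. In \cite{Ar23} he gave a second approach, by tree expansions of the Lindstedt series, which also covers small perturbations of size independent of $\hbar$.

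Some small divisor problems are known to reduce to an ordinary fixed point theorem. Herman \cite{Her85} did this for circle maps. Building on Bony's calculus \cite{Bon81} and on an idea of H\"ormander \cite{Hor90}, Alazard and Shao did it for invariant tori \cite{AS23} and for the reducibility of matrix operators $\omega\cdot\partial_x+A(x)$ \cite{AS24}. The last result is the closest to this note in method. There the equation is paralinearized, a modified equation is solved by contraction, and a further Neumann series argument shows that the solution satisfies the original equation.

We show that, with a suitable unknown, the renormalization equation is itself a fixed point equation for a contraction. No KAM scheme, tree expansion or paradifferential calculus is required.

\subsection{The renormalization theorem}

We expand symbols as $a(x,\xi)=\sum_{k\in\Z^d}a_k(\xi)e^{ik\cdot x}$, and we denote by $\widehat f$ the unitary Fourier transform of a function $f$ on $\R^d$. The following Banach spaces are those of \cite{Ar20}, except that we allow complex values.

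\begin{definition}\label{d:spaces}
For $s>0$, let $\mathcal A_s(\R^d)$ be the space defined by the norm
$$
\|f\|_{\mathcal A_s}:=(2\pi)^{-d/2}\int_{\R^d}|\widehat f(\eta)|\,e^{s|\eta|}\,d\eta .
$$
Fix $\chi\in\mathcal C_c^\infty(\R^d)$ whose translates $\chi_j=\chi(\cdot-j)$, $j\in\Z^d$, add up to $1$. The Sj\"ostrand class $S_W(\R^d)$ is defined by the norm
$$
\|f\|_W:=C_d\int_{\R^d}\sup_{j}|\widehat{\chi_jf}(\eta)|\,d\eta,
$$
where $C_d$ is a large constant. For $\rho>0$, the spaces $\mathcal A_{s,\rho}(T^*\T^d)$ and $\mathcal A_{W,\rho}(T^*\T^d)$ are defined by the norms
$$
\|a\|_{s,\rho}:=\sum_k\|a_k\|_{\mathcal A_s}e^{\rho|k|},\qquad
\|a\|_{W,\rho}:=\sum_k\|a_k\|_{W}\,e^{\rho|k|}.
$$
\end{definition}

Other lattices and other Schwartz partitions of unity give the same space $S_W$ with an equivalent norm \cite[Lemma 1.1]{Sjo95}. We denote by $\mathfrak h_{\T^d\times\{\xi\}}$ the Haar probability measure on $\T^d\times\{\xi\}$.

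\begin{teor}[{\cite[Theorem 2]{Ar20}}]\label{t:1}
Let $s,\rho>0$ and $\varepsilon_\hbar=\hbar$. There is $\varepsilon=\varepsilon(\rho,\gamma,\varsigma)>0$ with the following property. For every real $V$ with $\|V\|_{s,\rho}\leq\varepsilon$ and every $\hbar\in(0,1]$, there is a real $R_\hbar\in\mathcal A_s(\R^d)$, with $\|R_\hbar\|_{\mathcal A_s}\leq\|V\|_{s,\rho}$, such that $\widehat Q_\hbar$ is unitarily equivalent to $\widehat L_{\omega,\hbar}$. In particular, its point spectrum is
\begin{equation}\label{e:spectrum}
\operatorname{Sp}^p(\widehat Q_\hbar)=\{\hbar\,\omega\cdot j\,:\,j\in\Z^d\}.
\end{equation}
Furthermore,
\begin{equation}\label{e:measures}
\mathcal M(\widehat Q_\hbar)=\big\{\mathfrak h_{\T^d\times\{\xi\}}\,:\,\omega\cdot\xi=1\big\}\cup\{0\},
\qquad
\mathcal N(\widehat Q_\hbar)=\big\{(2\pi)^{-d}dx\big\}.
\end{equation}
\end{teor}

The same argument proves the companion statement, in which $V$ need not be small, nor analytic in $\xi$.

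\begin{teor}[{\cite[Theorem 3]{Ar20}}]\label{t:2}
Let $\rho>0$, let $V\in\mathcal A_{W,\rho}(T^*\T^d)$ be real, and suppose that $\varepsilon_\hbar/\hbar\to0$. There are real counterterms $R_\hbar\in S_W(\R^d)$, with $\|R_\hbar\|_W\leq\|V\|_{W,\rho}$, such that for all small $\hbar$ the operator $\widehat Q_\hbar$ is unitarily equivalent to $\widehat L_{\omega,\hbar}$ and satisfies \eqref{e:spectrum}. Furthermore, \eqref{e:measures} holds.
\end{teor}

\begin{remark}
The restriction to small $\hbar$ in Theorem~\ref{t:2} is also made in the proof given in \cite{Ar20}. Both theorems hold for $d=1$, with the same proof, once the zero measure is deleted from \eqref{e:measures}. Theorem 1 of \cite{Ar20}, which is a consequence of the classical KAM theorem for vector fields, is a separate result. We do not treat it, nor the larger perturbations of \cite{Ar23}.
\end{remark}

The idea is the following. Conjugate $L=\omega\cdot D_x$ by a product $e^{i\widehat F_1}e^{i\widehat F_2}\cdots$, where the symbol of $\widehat F_n$ contains only the frequencies $n-1<|k|\leq n$, and take as unknowns the commutators $\widehat G_n=i[\widehat F_n,L]$. The result is $L+\sum_n\widehat G_n$ plus multiples of iterated commutators
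$$
[\widehat F_{n_1},[\widehat F_{n_2},\dots,[\widehat F_{n_m},\widehat G_n]\dots]],\qquad n_1\leq\dots\leq n_m\leq n .
$$
In each of them, \emph{the highest frequency is carried by the one factor that contains no small divisor}. A polynomial weight can be charged entirely to that factor, and so no derivatives are lost.

Ordered products of exponentials are familiar from KAM schemes and from the Dragt--Finn factorization \cite{DF76}. That low frequencies act on high ones without loss of regularity is the principle behind the paraproducts of \cite{Bon81,Hor90,AS23,AS24}. Our contribution is the observation that ordering the product by frequency leaves only interactions of this kind.

\section{Proof of Theorems \ref{t:1} and \ref{t:2}}

Both theorems will be deduced from a conjugation result at fixed $\hbar$. It uses only the following property of the dependence on $\xi$, modelled on the translation invariant algebras of \cite{Pos83}.

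\begin{definition}
A complex Banach space $X$ of continuous functions on $\R^d$ is \emph{admissible} if, for all $f,g\in X$ and $y,z\in\R^d$, the function $f(\cdot+y)\,g(\cdot+z)$ belongs to $X$ and
\begin{equation}\label{e:admissible}
\sup|f|\leq\|f\|_X,\qquad \|f(\cdot+y)\,g(\cdot+z)\|_X\leq\|f\|_X\|g\|_X .
\end{equation}
\end{definition}

The bounded continuous functions form an admissible space, and so do $\mathcal A_s$ and $S_W$ (Lemma~\ref{l:admissible}). Fix an admissible $X$ and an exponent $r\geq\gamma-1$. For symbols with coefficients in $X$, set
$$
|a|_X:=\sum_k\|a_k\|_X,\qquad \|a\|_n:=\sum_k(n+|k|)^r\|a_k\|_X,\quad n=1,2,\dots
$$
The norms $\|\cdot\|_n$ are all equivalent, and define one Banach space $\mathcal B$. We also put
$$
\Pi a:=a-a_0,\qquad a^{(n)}:=\sum_{n-1<|k|\leq n}a_k(\xi)e^{ik\cdot x},\qquad L:=\omega\cdot D_x,\qquad \delta:=4^{-r-2}\varsigma .
$$
Thus $\sum_{n\geq1}\|a^{(n)}\|_1=\|\Pi a\|_1$, and the same holds for $|\cdot|_X$. If $a$ is real, so is each $a^{(n)}$.

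\begin{teor}\label{t:3}
Let $\hbar\in(0,1]$, and let $V\in\mathcal B$ be real with $\|\Pi V\|_1\leq\delta/2$. There are a real $R\in X$ and a unitary operator $\mathcal U$ on $L^2(\T^d)$ such that
$$
\mathcal U L\,\mathcal U^*=L+\Op(V-R),\qquad \|R\|_X\leq|V|_X .
$$
The operator $\mathcal U$ is the norm limit of $e^{i\Op(F^{(1)})}\cdots e^{i\Op(F^{(n)})}$, where $F$ is a real symbol with $F_0=0$ and
\begin{equation}\label{e:F_bound}
\|\mathcal U-I\|_{\mathcal L(L^2)}\leq\sum_{k\neq0}|k|^{r-\gamma+1}\|F_k\|_X\leq2\varsigma^{-1}\|\Pi V\|_1 .
\end{equation}
\end{teor}

\subsection{Ordered products}

Our unknown $G$ ranges over the complete metric space
$$
\mathcal G:=\{G\in\mathcal B\,:\,G\text{ real},\ G_0=0,\ \|G\|_1\leq\delta\}.
$$
To $G\in\mathcal G$ we associate the real symbol
\begin{equation}\label{e:F}
F:=\sum_{k\neq0}\frac{i\,G_k(\xi)}{\omega\cdot k}\,e^{ik\cdot x}.
\end{equation}
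It depends linearly on $G$, and \eqref{e:dio} gives
\begin{equation}\label{e:divisors}
|F|_X\leq\sum_{k\neq0}|k|^{r-\gamma+1}\|F_k\|_X\leq\varsigma^{-1}\|G\|_1 .
\end{equation}
This is the only small divisor estimate in the proof.

Let $[f,a]_\hbar$ be the symbol of $[\Op(f),\Op(a)]$. By \eqref{e:bracket}, its $m$-th coefficient has norm at most $2\sum_{k+l=m}\|f_k\|_X\|a_l\|_X$. Since $n+|k+l|\leq2(n+|l|)$ for $|k|\leq n$, we obtain
\begin{equation}\label{e:low}
\big\|[f,a]_\hbar\big\|_n\leq2^{r+1}|f|_X\|a\|_n\qquad\text{if }f_k=0\text{ for }|k|>n .
\end{equation}
Note that $f$ carries no weight here. Since $n+|k|\leq2(1+|k|)$ for $|k|>n-1$, we also have
\begin{equation}\label{e:high}
\|a\|_1\leq\|a\|_n,\qquad \|a^{(n)}\|_n\leq2^r\|a^{(n)}\|_1,\qquad a\in\mathcal B .
\end{equation}
By \eqref{e:low}, the formulas
$$
A_na:=i[F^{(n)},a]_\hbar,\qquad T_n(t):=e^{A_1}\cdots e^{A_{n-1}}e^{tA_n},\quad t\in[0,1],
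$$
define bounded operators on $\mathcal B$. They map real symbols to real symbols. On $L^2(\T^d)$ we set
$$
\widehat F_n:=\Op(F^{(n)}),\qquad \mathcal U_0:=I,\qquad \mathcal U_n:=e^{i\widehat F_1}\cdots e^{i\widehat F_n}.
$$
Each $\widehat F_n$ is bounded and selfadjoint, so $\mathcal U_n$ is unitary.

\begin{lemma}\label{l:identity}
The operators $\mathcal U_n$ and $\mathcal U_n^*$ preserve the domain of $L$, and
$$
\mathcal U_nL\,\mathcal U_n^*=L+\Op\Big(\sum_{m=1}^n\int_0^1T_m(t)\,G^{(m)}\,dt\Big).
$$
\end{lemma}

\begin{proof}
By \eqref{e:F} and \eqref{e:weyl}, the cohomological equation $i[\widehat F_m,L]=\Op(G^{(m)})$ holds on trigonometric polynomials, which form a core for $L$. Its right-hand side is bounded. Hence $\widehat F_m$ is a bounded operator on the domain of $L$ with the graph norm, and the equation holds on that domain. We may therefore differentiate $e^{it\widehat F_m}Le^{-it\widehat F_m}$ there, which gives
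$$
e^{i\widehat F_m}Le^{-i\widehat F_m}-L=\int_0^1e^{it\widehat F_m}\Op(G^{(m)})\,e^{-it\widehat F_m}\,dt .
$$
As $\Op(A_ja)=i[\widehat F_j,\Op(a)]$, summing the exponential series gives $\Op(e^{tA_j}a)=e^{it\widehat F_j}\Op(a)e^{-it\widehat F_j}$. Conjugation by $\mathcal U_{m-1}$ thus turns the last display into
$$
\mathcal U_mL\,\mathcal U_m^*-\mathcal U_{m-1}L\,\mathcal U_{m-1}^*=\Op\Big(\int_0^1T_m(t)\,G^{(m)}\,dt\Big).
$$
Now sum over $m\leq n$.
\end{proof}

\subsection{Convergence}

In view of Lemma~\ref{l:identity}, the equation to be solved is
\begin{equation}\label{e:main}
G+N(G)=V-R,\qquad\text{where}\quad N(G):=\sum_{n=1}^\infty\int_0^1\big(T_n(t)-I\big)G^{(n)}\,dt .
\end{equation}

\begin{lemma}\label{l:contraction}
For $G\in\mathcal G$, the series $N(G)$ converges absolutely in $\mathcal B$ to a real symbol. For $G,G'\in\mathcal G$,
$$
\|N(G)-N(G')\|_1\leq\tfrac12\|G-G'\|_1,\qquad |N(G)|_X\leq\tfrac12|G|_X .
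$$
\end{lemma}

\begin{proof}
Primes mark the objects built from $G'$. Fix $n$, and write $\|\cdot\|$ for the operator norm on $(\mathcal B,\|\cdot\|_n)$. By \eqref{e:low}, \eqref{e:divisors} and linearity,
$$
\sum_{j\leq n}\|A_j-A_j'\|\leq2^{r+1}\varsigma^{-1}\|G-G'\|_1 .
$$
In the same way, $\sum_{j\leq n}\|A_j\|$ and $\sum_{j\leq n}\|A'_j\|$ are at most $2^{r+1}\varsigma^{-1}\delta\leq1/8$. Replace the factors of $T_n(t)$ by those of $T_n'(t)$ one at a time, using $\|e^A\|\leq e^{\|A\|}$ and $\|e^A-e^{A'}\|\leq e^{\|A\|+\|A'\|}\|A-A'\|$. This gives
$$
\|T_n(t)-T_n'(t)\|\leq e^{1/4}\sum_{j\leq n}\|A_j-A_j'\|\leq2^{r+2}\varsigma^{-1}\|G-G'\|_1 .
$$
We return to the norm $\|\cdot\|_1$ by means of \eqref{e:high}. Since $4^{r+1}\varsigma^{-1}=1/(4\delta)$, every $b\in\mathcal B$ satisfies
\begin{equation}\label{e:key}
\big\|\big(T_n(t)-T_n'(t)\big)b^{(n)}\big\|_1\leq\frac{\|G-G'\|_1}{4\delta}\,\|b^{(n)}\|_1 ,
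\end{equation}
with a constant that does not depend on $n$.

If $G'=0$ then $T_n'(t)=I$, so \eqref{e:key} with $b=G$ proves absolute convergence. Each term of the series is real. For general $G'$ we write
$$
(T_n-I)G^{(n)}-(T_n'-I)G'^{(n)}=(T_n-T_n')G^{(n)}+(T_n'-I)(G-G')^{(n)},
$$
and apply \eqref{e:key} to the pairs $(G,G')$ and $(G',0)$. Integrating in $t$ and summing over $n$,
$$
\|N(G)-N(G')\|_1\leq\frac{\|G\|_1+\|G'\|_1}{4\delta}\,\|G-G'\|_1\leq\tfrac12\|G-G'\|_1 .
$$
Finally, $|A_jb|_X\leq2|F^{(j)}|_X|b|_X$ and $2|F|_X\leq1/8$. Hence $|(T_n(t)-I)G^{(n)}|_X\leq(e^{1/8}-1)|G^{(n)}|_X$, which gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Since $N(0)=0$ and $\|\Pi V\|_1\leq\delta/2$, Lemma~\ref{l:contraction} shows that
$$
G\longmapsto\Pi\big(V-N(G)\big)
$$
maps $\mathcal G$ into itself and is a contraction. Let $G$ be its fixed point, and put $R:=V_0-N(G)_0$. Then $R\in X$ is real and \eqref{e:main} holds. The fixed point equation and Lemma~\ref{l:contraction} give $\|G\|_1\leq2\|\Pi V\|_1$ and $|G|_X\leq2|\Pi V|_X$. Consequently
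$$
\|R\|_X\leq\|V_0\|_X+\tfrac12|G|_X\leq|V|_X .
$$

By \eqref{e:bounded}, we have $\|\mathcal U_n-\mathcal U_{n-1}\|_{\mathcal L(L^2)}\leq\|\widehat F_n\|_{\mathcal L(L^2)}\leq|F^{(n)}|_X$. So $\mathcal U_n$ converges in norm to a unitary operator $\mathcal U$, and \eqref{e:F_bound} follows from \eqref{e:divisors}.

By Lemma~\ref{l:identity} and \eqref{e:main}, $\mathcal U_nL\,\mathcal U_n^*=L+B_n$, where $B_n\to B:=\Op(V-R)$ in norm. Let $n\to\infty$ in the identity $L\,\mathcal U_ne_j=(\omega\cdot j-B_n)\,\mathcal U_ne_j$. As $L$ is closed, $\mathcal Ue_j$ lies in its domain and $(L+B)\,\mathcal Ue_j=(\omega\cdot j)\,\mathcal Ue_j$. The selfadjoint operators $L+B$ and $\mathcal UL\,\mathcal U^*$ thus share an orthonormal basis of eigenvectors, with the same eigenvalues, and so they are equal.
\end{proof}

\begin{remark}
Theorem~\ref{t:3} also contains the quantitative conjugation result \cite[Theorem 6]{Ar20}. With $r=\gamma-1>1$ and $X=\mathcal A_s$, the hypothesis there reads $\|V\|_{s,\rho}\leq\frac{\varsigma}{64}\big(\frac{\rho}{4r^2}\big)^r$. For $k\neq0$ we have $(1+|k|)^r\leq\big(\frac{2r}{e\rho}\big)^re^{\rho|k|}$, so that hypothesis implies $\|\Pi V\|_1\leq\frac{\varsigma}{64}(2er)^{-r}\leq\delta/2$.
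\end{remark}

\subsection{Semiclassical measures and quantum limits}

From now on $r=\gamma$. We take $X=\mathcal A_s$ for Theorem~\ref{t:1} and $X=S_W$ for Theorem~\ref{t:2}. With $K:=\sup_{u\geq0}(1+u)^\gamma e^{-\rho u}$, we have $\|V\|_1\leq K\|V\|_{s,\rho}$ in the first case and $\|V\|_1\leq K\|V\|_{W,\rho}$ in the second. Put $\varepsilon:=\delta/(2K)$ and $\theta_\hbar:=\varepsilon_\hbar/\hbar$.

Theorem~\ref{t:3} then applies to $\theta_\hbar V$, for all $\hbar$ in the first case and for all small $\hbar$ in the second. Let $R$, $\mathcal U_\hbar$ and $F$ be the objects it provides, and set $R_\hbar:=R/\theta_\hbar$. (For the remaining values of $\hbar$, set $R_\hbar:=0$.) Multiplying by $\hbar$, we find
\begin{equation}\label{e:conjugation}
\widehat Q_\hbar=\mathcal U_\hbar\,\widehat L_{\omega,\hbar}\,\mathcal U_\hbar^*,\qquad \|R_\hbar\|_X\leq|V|_X .
\end{equation}
As in \cite{Ar20}, we compare the eigenfunctions of the two operators by showing that $\mathcal U_\hbar$ almost commutes with observables.

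\begin{lemma}\label{l:commute}
If $a\in\mathcal C_c^\infty(T^*\T^d)$ or $a\in\mathcal C^\infty(\T^d)$, then $\big\|[\,\mathcal U_\hbar,\Op(a)]\big\|_{\mathcal L(L^2)}\to0$ as $\hbar\to0$.
\end{lemma}

\begin{proof}
Write $\|f\|_{\mathcal C^1}=\sup|f|+\sup|\nabla f|$. For both kinds of symbols, the sum $C_a:=\sum_l(1+|l|)\|a_l\|_{\mathcal C^1}$ is finite, and $\|\Op(a)\|_{\mathcal L(L^2)}\leq C_a$. In the case of Theorem~\ref{t:2} this suffices, because $\|\mathcal U_\hbar-I\|_{\mathcal L(L^2)}=O(\theta_\hbar)$ by \eqref{e:F_bound}.

In the case of Theorem~\ref{t:1}, Duhamel's formula bounds the norm of $[e^{i\widehat F_n},\Op(a)]$ by that of $[\widehat F_n,\Op(a)]$. By the mean value theorem, the term of index $(k,l)$ in \eqref{e:bracket} is at most $\hbar(|k|+|l|)\|f_k\|_{\mathcal C^1}\|a_l\|_{\mathcal C^1}$ in absolute value. The Leibniz rule for a product of unitary operators and \eqref{e:bounded} therefore give
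\begin{align*}
\big\|[\,\mathcal U_\hbar,\Op(a)]\big\|_{\mathcal L(L^2)}
&\leq\sum_{n\geq1}\big\|[\widehat F_n,\Op(a)]\big\|_{\mathcal L(L^2)}\\
&\leq\hbar\sum_{k\neq0}\sum_l(|k|+|l|)\|F_k\|_{\mathcal C^1}\|a_l\|_{\mathcal C^1}
\leq\hbar\,C_a\sum_{k\neq0}|k|\,\|F_k\|_{\mathcal C^1}.
\end{align*}
Since $\|f\|_{\mathcal C^1}\leq(1+s^{-1})\|f\|_{\mathcal A_s}$ and $r=\gamma$, estimate \eqref{e:F_bound} bounds the last sum uniformly in $\hbar$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:1} and \ref{t:2}]
The unitary equivalence, the bounds on $R_\hbar$ and \eqref{e:spectrum} follow from \eqref{e:conjugation}. As the eigenvalues are simple, every normalized eigenfunction of $\widehat Q_\hbar$ equals some $\Psi_{j,\hbar}:=\mathcal U_\hbar e_j$ up to a phase, and its eigenvalue is $\hbar\,\omega\cdot j$. For $a$ as in Lemma~\ref{l:commute}, formula \eqref{e:weyl} gives
\begin{equation}\label{e:wigner}
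\langle\Psi_{j,\hbar},\Op(a)\Psi_{j,\hbar}\rangle=\langle e_j,\Op(a)e_j\rangle+o(1)=\frac1{(2\pi)^d}\int_{\T^d}a(x,\hbar j)\,dx+o(1),
\end{equation}
uniformly in $j\in\Z^d$.

Suppose that $\hbar\,\omega\cdot j_\hbar\to1$. Taking $a\in\mathcal C^\infty(\T^d)$ in \eqref{e:wigner}, we see that the probability measures $|\Psi_{j_\hbar,\hbar}|^2dx$ tend to $(2\pi)^{-d}dx$. Along a subsequence, either $\hbar j_\hbar\to\xi$ with $\omega\cdot\xi=1$, or $|\hbar j_\hbar|\to\infty$. By \eqref{e:wigner}, the semiclassical measure is $\mathfrak h_{\T^d\times\{\xi\}}$ in the first case and $0$ in the second.

Conversely, choose points $\xi_\hbar$ in the hyperplane $\{\omega\cdot\xi=1\}$, either all equal to a given $\xi$ or tending to infinity, and let $j_\hbar\in\Z^d$ be a point nearest to $\xi_\hbar/\hbar$. Then $\hbar j_\hbar-\xi_\hbar=O(\hbar)$, so $\hbar\,\omega\cdot j_\hbar\to1$. Hence all the measures listed in \eqref{e:measures} occur.
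\end{proof}

\begin{remark}
Analyticity served only to bound $\|V\|_1$ and the $\mathcal C^1$ norm. The space of $\mathcal C^1$ functions with $\|f\|_{\mathcal C^1}<\infty$ is itself admissible. So, for $\varepsilon_\hbar=\hbar$, the same proof gives \eqref{e:spectrum} and \eqref{e:measures}, with counterterms bounded in $\mathcal C^1$, for every real $V$ such that $\sum_k(1+|k|)^\gamma\|V_k\|_{\mathcal C^1}\leq4^{-\gamma}\varsigma/32$.
\end{remark}

\appendix

\section{Weyl calculus on the torus}\label{s:appendix}

This appendix verifies the elementary facts used above. Let $X$ be admissible. If $|a|_X<\infty$, the Weyl quantization of $a$ is given by
\begin{equation}\label{e:weyl}
\Op(a)\,e_j=\sum_{k\in\Z^d}a_k\Big(\hbar j+\frac{\hbar k}2\Big)e_{j+k}.
\end{equation}
The $k$-th term is a diagonal operator followed by a shift of the basis. Therefore
\begin{equation}\label{e:bounded}
\|\Op(a)\|_{\mathcal L(L^2)}\leq\sum_k\sup|a_k|\leq|a|_X .
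\end{equation}
If $a$ is real, that is, if $a_{-k}=\overline{a_k}$, then $\Op(a)$ is selfadjoint. If $a$ depends only on $x$, then $\Op(a)$ is multiplication by $a$.

Applying \eqref{e:weyl} twice gives $[\Op(f),\Op(a)]=\Op([f,a]_\hbar)$, where
\begin{equation}\label{e:bracket}
[f,a]_\hbar=\sum_{k,l}\Big(f_k\big(\xi+\tfrac{\hbar l}2\big)\,a_l\big(\xi-\tfrac{\hbar k}2\big)-f_k\big(\xi-\tfrac{\hbar l}2\big)\,a_l\big(\xi+\tfrac{\hbar k}2\big)\Big)e^{i(k+l)\cdot x}.
\end{equation}
By \eqref{e:admissible}, the coefficient of index $(k,l)$ has norm at most $2\|f_k\|_X\|a_l\|_X$. Taking complex conjugates and changing $(k,l)$ into $(-k,-l)$ shows that $i[f,a]_\hbar$ is real when $f$ and $a$ are.

\begin{lemma}\label{l:admissible}
The space $\mathcal A_s(\R^d)$ is admissible, and so is $S_W(\R^d)$ when the constant $C_d$ in Definition~\ref{d:spaces} is large enough.
\end{lemma}

\begin{proof}
A translation does not change $|\widehat f|$, and $\widehat{fg}=(2\pi)^{-d/2}\widehat f*\widehat g$. Together with Fourier inversion and $e^{s|\eta+\eta'|}\leq e^{s|\eta|}e^{s|\eta'|}$, this proves \eqref{e:admissible} for $\mathcal A_s$.

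For $f\in S_W$, put $M_f:=\sup_j|\widehat{\chi_jf}|$. The supports of the $\chi_j$ have bounded overlap, so $f$ is continuous and $\sup|f|\leq C\|M_f\|_{L^1}$. Let $\phi\in\mathcal C_c^\infty(\R^d)$. The sum $\phi(\cdot-w)f=\sum_j\phi(\cdot-w)\chi_jf$ has a number of nonzero terms that is bounded independently of $w\in\R^d$. Its Fourier transform is therefore bounded in modulus by $C_\phi|\widehat\phi|*M_f$, and the same is true for each of its translates.

Now choose $\psi\in\mathcal C_c^\infty(\R^d)$ equal to $1$ on the support of $\chi$. For $p=f(\cdot+y)\,g(\cdot+z)$, the function $\chi_jp$ is the product of $\chi(\cdot-j)f(\cdot+y)$ and $\psi(\cdot-j)g(\cdot+z)$. Hence
$$
M_p\leq C\,|\widehat\chi|*M_f*|\widehat\psi|*M_g,\qquad\text{so}\qquad \|M_p\|_{L^1}\leq C'\|M_f\|_{L^1}\|M_g\|_{L^1}.
$$
The constants do not depend on $f,g,y,z$, and \eqref{e:admissible} follows for $C_d\geq\max\{C,C'\}$.
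\end{proof}

\end{document}
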